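\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[bottom=3cm, left=2.5cm, right=2.5cm, top=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bT}{\bs{T}}
\newcommand{\bG}{\bs{G}}
\newcommand{\bS}{\bs{S}}
\newcommand{\bD}{\bs{D}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bW}{\bs{W}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bsig}{\bs{\sigma}}
\newcommand{\bchi}{\bs{\chi}}
\newcommand{\eps}{\bs{\varepsilon}}
\newcommand{\ep}{\bs{\varepsilon}^{\mathbf p}}
\newcommand{\Sym}{\mathcal{S}^3}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Heat}{\mathcal{H}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
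\newcommand{\dtau}{\,\mathrm{d}\tau}
\DeclareMathOperator{\dv}{div}

\title[Norton-Hoff-type models by an explicit scheme]{Existence in Norton-Hoff-type thermo-visco-elasticity by an explicit scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gwiazda, Klawe and \'Swierczewska-Gwiazda on the existence of weak solutions to a quasi-static thermo-visco-elastic system with a monotone, temperature-dependent flow rule. The flow rule is evaluated with a small delay and is switched off where the stress is large. The approximate solutions are then given by an explicit recursion, and one limit passage completes the proof. The argument needs no Galerkin basis, no fixed point theorem and no existence theorem for a nonlinear equation.
\end{abstract}

\maketitle

\section{Introduction}

A body which flows slowly under a load is heated by the work of the stress, and its temperature in turn changes the way it flows. Let the body occupy a bounded open set $\Omega\subset\mathbb{R}^3$ of class $C^1$, and put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. If inertia and thermal expansion are neglected, the displacement $\bu$, the stress $\bT$, the visco-elastic strain $\ep$ and the temperature $\theta$ satisfy
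\begin{equation}\label{system}
\left\{
\begin{aligned}
-\dv\bT&=\bs f,\\
\bT&=\bD(\eps(\bu)-\ep),\\
\ep_t&=\bG(\theta,\bT^d),\\
\theta_t-\Delta\theta&=\bT^d:\bG(\theta,\bT^d)
\end{aligned}
\right.\qquad\text{in }Q.
\end{equation}
Here $\eps(\bu)=\frac12(\nabla\bu+\nabla^T\bu)$ and $\bT^d=\bT-\frac13(\operatorname{tr}\bT)\bs I$. The space of real symmetric $3\times3$ matrices is $\Sym$, and $\Sym_d$ is its subspace of matrices with zero trace. The elasticity tensor $\bD:\Sym\to\Sym$ is constant, symmetric and positive definite.

\begin{ass}\label{assG}
The function $\bG:\mathbb{R}\times\Sym_d\to\Sym_d$ is continuous. There are $p\ge2$ and $C,\beta>0$ such that for all $\theta\in\mathbb{R}$ and $\bA,\bs B\in\Sym_d$
\begin{itemize}
\item[a)] $(\bG(\theta,\bA)-\bG(\theta,\bs B)):(\bA-\bs B)\ge0$,
\item[b)] $|\bG(\theta,\bA)|\le C(1+|\bA|)^{p-1}$,
\item[c)] $\bG(\theta,\bA):\bA\ge\beta|\bA|^p$.
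\end{itemize}
\end{ass}

The initial and boundary conditions are
\begin{equation}\label{data}
\theta(\cdot,0)=\theta_0,\quad \ep(\cdot,0)=\ep_0\quad\text{in }\Omega,
\qquad\qquad
\bu=\bs g,\quad \frac{\partial\theta}{\partial\bs n}=g_\theta\quad\text{on }\Sigma.
\end{equation}

Existence of weak solutions to this problem is due to Gwiazda, Klawe and \'Swierczewska-Gwiazda \cite{GKS}. Isothermal models had been treated by Alber and Che{\l}mi\'nski \cite{AC} with maximal monotone operators. The coupled system is not monotone, and its heat source is merely integrable. The proof in \cite{GKS} meets these difficulties with a two-level Galerkin method. It uses three bases, one of which is constructed for the purpose, and the nonlinear terms are identified in each of two limit passages.

The same method was later applied to Orlicz growth \cite{Klawe} and to homogeneous thermal expansion \cite{GKO}. A two-level semi-Galerkin scheme is used in \cite{COW}. The closest earlier simplification known to us is that of Owczarek \cite{Owczarek}, for a related model with thermal stress and damping. He solves a truncated and regularized system by a one-level Galerkin method and Young measures, and removes the truncation in a second limit passage.

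In the present paper only linear equations are solved. We insert into $\bG$ the temperature and the residual stress of a slightly earlier time, and we replace large stresses by zero. The delay makes the scheme explicit. The cut-off keeps the stress in $L^2$, and it does not disturb the energy balance, because $\bG(\theta,\bs0)=\bs0$. The equilibrium and heat equations hold exactly for every approximation. Thus the bases, the estimates for projections, the systems of ordinary differential equations and one of the two limit passages all disappear.

The individual tools are classical. Approximation by a delay goes back to Tonelli \cite{Tonelli}. Eliminating the displacement by the solution operator of linear elasticity is standard in inelasticity, see \cite{Alber,AC}. Our limit passage follows the pattern of those in \cite{GKS}: an energy balance for the limit, then Minty's argument \cite{Minty}, then convergence of the dissipation. The estimate for the temperature is that of Boccardo and Gallou\"et \cite{BG}. We prove it with a test function of power type, as in \cite{BDGO}. Apart from basic facts on Sobolev spaces, we quote three results, all of which are also used in \cite{GKS}. They are the $W^{1,p}$ solvability of linear elasticity, the $L^2$ theory of the linear heat equation and the Aubin--Lions lemma. Each is stated where it is needed.

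The notion of solution is that of \cite{GKS}. We write $p'=p/(p-1)$, and $W^{1,p'}_{\bs g}(\Omega,\mathbb{R}^3)$ for the set of functions in $W^{1,p'}(\Omega,\mathbb{R}^3)$ with trace $\bs g$.

\begin{defi}\label{def}
Let $1\le q<\frac54$ and $s>\frac32$. A weak solution to \eqref{system}--\eqref{data} consists of
\begin{gather*}
\bu\in L^{p'}(0,T,W^{1,p'}_{\bs g}(\Omega,\mathbb{R}^3)),\qquad
\bT\in L^2(Q,\Sym),\qquad
\ep\in W^{1,p'}(0,T,L^{p'}(\Omega,\Sym_d)),\\
\theta\in L^q(0,T,W^{1,q}(\Omega))\cap C([0,T],W^{-s,2}(\Omega))
\end{gather*}
such that
\begin{equation}\label{weak-mech}
\bT=\bD(\eps(\bu)-\ep),\qquad
\int_Q\bT:\nabla\bs\varphi=\int_0^T\langle\bs f,\bs\varphi\rangle\dt
\quad\text{for all }\bs\varphi\in C^\infty([0,T],C_c^\infty(\Omega,\mathbb{R}^3)),
\end{equation}
\begin{equation}\label{weak-flow}
\ep(t)=\ep_0+\int_0^t\bG(\theta,\bT^d)\dtau\quad\text{for all }t\in[0,T],
\end{equation}
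the function $h=\bT^d:\bG(\theta,\bT^d)$ belongs to $L^1(Q)$, and
\begin{equation}\label{weak-heat}
-\int_Q\theta\phi_t+\int_Q\nabla\theta\cdot\nabla\phi
=\int_Qh\phi+\int_\Sigma g_\theta\phi+\int_\Omega\theta_0\,\phi(\cdot,0)
\end{equation}
for all $\phi\in C^\infty(\overline\Omega\times[0,T])$ with $\phi(\cdot,T)=0$.
\end{defi}

\begin{theorem}[{\cite[Theorem 1.1]{GKS}}]\label{main}
Suppose that Assumption \ref{assG} holds and that
\begin{gather*}
\theta_0\in L^1(\Omega),\qquad \ep_0\in L^2(\Omega,\Sym_d),\qquad g_\theta\in L^2(\Sigma),\\
\bs g\in L^p(0,T,W^{1-\frac1p,p}(\partial\Omega,\mathbb{R}^3)),\qquad
\bs f\in L^p(0,T,W^{-1,p}(\Omega,\mathbb{R}^3)).
\end{gather*}
Then \eqref{system}--\eqref{data} has a weak solution, the same for all $1\le q<\frac54$ and $s>\frac32$.
\end{theorem}

\begin{remark}
The proof uses only $g_\theta\in L^1(\Sigma)$, and it gives $\theta\in C([0,T],L^1(\Omega))$. In \cite{GKS} the conditions on $\bG$ are written for $\theta\in\mathbb{R}_+$. Since the data may have either sign, $\bG$ has to be defined for all real $\theta$, as it is in \cite{GKO}. A function given only for $\theta\ge0$ is extended by $\bG(\theta,\cdot)=\bG(0,\cdot)$ for $\theta<0$. If $\theta_0\ge0$ and $g_\theta\ge0$, then our solution has $\theta\ge0$, and the extension plays no role.
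\end{remark}

Section \ref{sec:linear} introduces the solution operators of the two linear problems and rewrites the system in terms of them. Theorem \ref{main} is proved in Section \ref{sec:proof}, where we define the approximate solutions, estimate them and pass to the limit. The Appendix treats the linear heat equation with integrable data.

We write $Q_t=\Omega\times(0,t)$ and $\Sigma_t=\partial\Omega\times(0,t)$. Measures in integrals and target spaces of functions are often omitted. The letter $c$ denotes constants which do not depend on time or on the approximation parameter $n$.

\section{The linear problems. Transformation of the system}\label{sec:linear}

\subsection{The elasticity system}

We use the following result of linear elliptic theory. If $\Omega$ is bounded and of class $C^1$ and $1<r<\infty$, then
\begin{equation}\label{iso}
-\dv\bD\eps(\cdot):W^{1,r}_0(\Omega,\mathbb{R}^3)\to W^{-1,r}(\Omega,\mathbb{R}^3)\quad\text{is an isomorphism.}
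\end{equation}
See \cite{Valent}, or \cite[Theorem 1.1 and Section 8.1]{MMS} with $m=1$ and $a=0$. The coercivity required in \cite{MMS} follows from $2\|\eps(\bs v)\|_{L^2}^2\ge\|\nabla\bs v\|_{L^2}^2$ for $\bs v\in C_c^\infty(\Omega,\mathbb{R}^3)$. We need the case $r=p$, which is the one used in \cite{GKS}, its adjoint $r=p'$, and the Lax--Milgram case $r=2$.

Extending $\bs g$ to $\Omega$ and applying \eqref{iso} with $r=p$, we find $\tilde\bu\in L^p(0,T,W^{1,p}(\Omega,\mathbb{R}^3))$ such that
\[
\tilde\bu=\bs g\ \text{ on }\Sigma,\qquad
\tilde\bT:=\bD\eps(\tilde\bu)\in L^p(Q),\qquad
-\dv\tilde\bT=\bs f .
\]
For $\bs e\in L^{p'}(\Omega,\Sym)$ define $U\bs e\in W^{1,p'}_0(\Omega,\mathbb{R}^3)$ and the residual stress $R\bs e$ by
\[
R\bs e=\bD(\eps(U\bs e)-\bs e),\qquad \dv R\bs e=0 .
\]
By \eqref{iso}, the linear operators $U:L^r\to W^{1,r}_0$ and $R:L^r\to L^r$ are bounded for $r=p'$ and for $r=2$. On $L^2(\Omega,\Sym)$ we use the equivalent scalar product $(\bA,\bs B)=\int_\Omega\bD^{-1}\bA:\bs B$. Testing $\dv R\bs e'=0$ with $U\bs e$ gives
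\begin{equation}\label{orth}
(R\bs e,R\bs e')=-\int_\Omega\bs e:R\bs e'\qquad\text{for all }\bs e,\bs e'\in L^2(\Omega,\Sym).
\end{equation}

\subsection{The heat equation}

The next lemma is proved in the Appendix.

\begin{lemma}\label{heat}
Let $\theta_0\in L^1(\Omega)$ and $g_\theta\in L^1(\Sigma)$. There is a continuous affine map $\Heat:L^1(Q)\to C([0,T],L^1(\Omega))$ with the following properties.
\begin{itemize}
\item[a)] The function $\theta=\Heat(h)$ belongs to $L^q(0,T,W^{1,q}(\Omega))$ for all $1\le q<\frac54$, and satisfies \eqref{weak-heat} and $\theta(0)=\theta_0$. It is nonnegative if $h$, $\theta_0$ and $g_\theta$ are nonnegative.
\item[b)] The restriction of $\Heat(h)$ to $[0,t]$ depends only on the restriction of $h$ to $Q_t$.
\item[c)] $\Heat$ maps bounded subsets of $L^1(Q)$ to relatively compact subsets of $L^1(Q)$.
\end{itemize}
\end{lemma}

\subsection{Transformation to a problem for the strain rate}\label{sec:reduction}

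Given $\bchi\in L^{p'}(Q,\Sym_d)$, put
\begin{equation}\label{fields}
\ep(t)=\ep_0+\int_0^t\bchi\dtau,\qquad
\bsig=R\ep,\qquad
\bT=\tilde\bT+\bsig,\qquad
\bu=\tilde\bu+U\ep .
\end{equation}
Then $\ep$ and $\bu$ lie in the spaces of Definition \ref{def}, and \eqref{weak-mech} holds. Recall also that $L^1(\Omega)$ embeds continuously in $W^{-s,2}(\Omega)$ for $s>\frac32$. By Lemma \ref{heat}\,a), Theorem \ref{main} and the Remark after it follow once we find $\bchi$ and $\theta$ such that
\begin{equation}\label{goal}
\bT\in L^2(Q),\qquad \bT^d\in L^p(Q),\qquad
\bchi=\bG(\theta,\bT^d),\qquad \theta=\Heat(\bchi:\bT^d).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Approximate solutions}

Let $n\ge1$ and $\delta_n=n^{-2p}$. For $\bA\in\Sym_d$, and for a function $w_n$ of time, define the cut-off and the delay by
\[
[\bA]_n=\begin{cases}\bA&\text{if }|\bA|\le n,\\ \bs0&\text{if }|\bA|>n,\end{cases}
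\qquad\qquad
\bar w_n(t)=w_n(\max\{t-\delta_n,0\}).
\]
The approximate solutions are given by
\begin{align}
\bS_n&=[\tilde\bT^d+\bar\bsig_n^d]_n,
&\bG_n&=\bG(\bar\theta_n,\bS_n),
&h_n&=\bG_n:\bS_n,\label{scheme1}\\
\ep_n(t)&=\ep_0+\int_0^t\bG_n\dtau,
&\bsig_n&=R\ep_n,
&\theta_n&=\Heat(h_n).\label{scheme2}
\end{align}
This is an explicit recursion, which starts from $\bsig_n(0)=R\ep_0$ and $\theta_n(0)=\theta_0$. Suppose that $\bsig_n$ and $\theta_n$ are known on $[0,k\delta_n]$ for some integer $k\ge0$. Then \eqref{scheme1} defines bounded measurable functions $\bS_n$, $\bG_n$, $h_n$ up to the time $\min\{(k+1)\delta_n,T\}$. By Lemma \ref{heat}\,b), formulas \eqref{scheme2} extend $\ep_n$, $\bsig_n$, $\theta_n$ up to the same time. After finitely many steps all the functions are defined on $[0,T]$.

By Assumption \ref{assG}\,b) we have $|\bG_n|\le cn^{p-1}$. Hence $\ep_n$ and $\bsig_n$ are Lipschitz functions of time with values in $L^2(\Omega)$, and
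\begin{equation}\label{delay}
\|\bar\bsig_n(t)-\bsig_n(t)\|_{L^2(\Omega)}\le cn^{p-1}\delta_n=cn^{-p-1}.
\end{equation}

\subsection{Boundedness of approximate solutions}

The potential energy of the residual stress is $\E_n(t)=\frac12(\bsig_n(t),\bsig_n(t))$. Its initial value $E_0=\frac12(R\ep_0,R\ep_0)$ does not depend on $n$.

\begin{lemma}\label{bounds}
For all $t\in[0,T]$
\begin{equation}\label{energy}
\E_n(t)+\int_{Q_t}h_n\le E_0+\int_{Q_t}\bG_n:\tilde\bT^d+\frac{c}{n^2}.
\end{equation}
Moreover,
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\|\bsig_n(t)\|_{L^2(\Omega)}+\|\bS_n\|_{L^p(Q)}+\|\bG_n\|_{L^{p'}(Q)}+\|h_n\|_{L^1(Q)}\le c .
\end{equation}
\end{lemma}

\begin{proof}
Assumption \ref{assG}\,c) gives $\bG(\theta,\lambda\bA):\bA\ge0$ for $\lambda>0$. Taking $\bA=-\bG(\theta,\bs0)$ and letting $\lambda\to0$, we see that $\bG(\theta,\bs0)=\bs0$. Thus $\bG_n$ vanishes wherever the cut-off acts, and so
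\[
h_n=\bG_n:(\tilde\bT^d+\bar\bsig_n^d)\quad\text{a.e. in }Q.
\]
Since $\bG_n$ is traceless, \eqref{orth} gives $\E_n'=(R\bG_n,\bsig_n)=-\int_\Omega\bG_n:\bsig_n^d$. Therefore
\[
\E_n'+\int_\Omega h_n=\int_\Omega\bG_n:\tilde\bT^d+\int_\Omega\bG_n:(\bar\bsig_n^d-\bsig_n^d).
\]
By \eqref{delay} the last term is at most $cn^{p-1}n^{-p-1}=cn^{-2}$, and integration yields \eqref{energy}. By Assumption \ref{assG}\,b), c) and Young's inequality,
\[
h_n\ge\beta|\bS_n|^p,\qquad
\bG_n:\tilde\bT^d\le\tfrac\beta2|\bS_n|^p+c\,(1+|\tilde\bT|^p).
\]
Hence \eqref{energy} bounds the first two terms of \eqref{apriori}. The other two are then bounded by Assumption \ref{assG}\,b).
\end{proof}

\subsection{Limit passage $n\to\infty$}

By \eqref{apriori} and Lemma \ref{heat}\,c) there is a subsequence, not relabelled, along which $\bG_n$ converges weakly in $L^{p'}(Q,\Sym_d)$ to some $\bchi$ and $\theta_n$ converges in $L^1(Q)$ to some $\theta$. Translations are continuous in $L^1$, and $\bar\theta_n=\theta_0$ on $[0,\delta_n]$, so also $\bar\theta_n\to\theta$ in $L^1(Q)$. For a further subsequence we thus have
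\begin{equation}\label{conv1}
\bG_n\rightharpoonup\bchi\ \text{ in }L^{p'}(Q),\qquad
\theta_n\to\theta\ \text{ in }L^1(Q),\qquad
\bar\theta_n\to\theta\ \text{ a.e. in }Q.
\end{equation}
Define $\ep$, $\bsig$ and $\bT$ from this $\bchi$ by \eqref{fields}. We shall verify \eqref{goal}.

For every $t\in[0,T]$
\begin{equation}\label{conv2}
\ep_n(t)\rightharpoonup\ep(t)\ \text{ in }L^{p'}(\Omega),\qquad
\bsig_n(t)\rightharpoonup\bsig(t)\ \text{ in }L^2(\Omega).
\end{equation}
The first convergence follows from \eqref{conv1}. Applying $R$ gives the second one in $L^{p'}(\Omega)$, and then in $L^2(\Omega)$ by \eqref{apriori}. In particular $\sup_t\|\bsig(t)\|_{L^2(\Omega)}\le c$, so $\bT\in L^2(Q)$. By dominated convergence in time, $\bsig_n\rightharpoonup\bsig$ in $L^2(Q)$.

Since $|\bA-[\bA]_n|\le|\bA|^2/n$, estimates \eqref{delay} and \eqref{apriori} give $\|\bS_n-\tilde\bT^d-\bsig_n^d\|_{L^1(Q)}\le c/n$. Hence $\bS_n\to\bT^d$ in the sense of distributions. As $\bS_n$ is bounded in $L^p(Q)$, we conclude that
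\begin{equation}\label{conv3}
\bT^d\in L^p(Q),\qquad \bsig^d=\bT^d-\tilde\bT^d\in L^p(Q),\qquad
\bS_n\rightharpoonup\bT^d\ \text{ in }L^p(Q).
\end{equation}
It remains to prove the two equations in \eqref{goal}.

\begin{lemma}\label{limsup}
For almost every $t\in(0,T)$
\begin{equation}\label{key}
\limsup_{n\to\infty}\int_{Q_t}h_n\le\int_{Q_t}\bchi:\bT^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in[0,T]$, and let $\tau$ be such that $\bsig^d(\tau)\in L^p(\Omega)$. By \eqref{conv3} almost every $\tau$ has this property. Since $\ep_n(t)\in L^2(\Omega,\Sym_d)$, identity \eqref{orth} gives
\[
(\bsig_n(t),\bsig_m(\tau))=-\int_\Omega\ep_n(t):\bsig_m^d(\tau).
\]
We let first $m\to\infty$ and then $n\to\infty$. By \eqref{conv2},
\begin{equation}\label{orth2}
(\bsig(t),\bsig(\tau))=-\int_\Omega\ep(t):\bsig^d(\tau).
\end{equation}

Put $\E(t)=\frac12(\bsig(t),\bsig(t))$. For $\mu>0$ and almost every $t\in(0,T-\mu)$, identity \eqref{orth2} yields
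\begin{align*}
\frac{\E(t+\mu)-\E(t)}{\mu}
&=\Big(\frac{\bsig(t+\mu)-\bsig(t)}{\mu},\frac{\bsig(t+\mu)+\bsig(t)}{2}\Big)\\
&=-\int_\Omega\Big(\frac1\mu\int_t^{t+\mu}\bchi\dtau\Big):\frac{\bsig^d(t+\mu)+\bsig^d(t)}{2}\dx .
\end{align*}
As $\mu\to0$, the two factors in the last integral converge strongly to $\bchi$ in $L^{p'}(Q_{T'})$ and to $\bsig^d$ in $L^p(Q_{T'})$, for every $T'<T$. Hence $\E'=-\int_\Omega\bchi:\bsig^d$ in the sense of distributions on $(0,T)$. This means that for some constant $\kappa$
\begin{equation}\label{kappa}
\E(t)+\int_{Q_t}\bchi:\bsig^d=\kappa\quad\text{for almost every }t\in(0,T).
\end{equation}

The function $\bsig$ is continuous in $L^{p'}(\Omega)$ and bounded in $L^2(\Omega)$. Thus $\bsig(t)\rightharpoonup R\ep_0$ in $L^2(\Omega)$ as $t\to0$, and \eqref{kappa} together with weak lower semicontinuity of the norm gives $E_0\le\kappa$. In the same way \eqref{conv2} gives $\E(t)\le\liminf_n\E_n(t)$. For every $t$ satisfying \eqref{kappa} we now obtain from \eqref{energy}
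\[
\limsup_{n\to\infty}\int_{Q_t}h_n
\le\kappa-\E(t)+\int_{Q_t}\bchi:\tilde\bT^d
=\int_{Q_t}\bchi:\bT^d .\qedhere
\]
\end{proof}

\begin{lemma}\label{minty}
If $t$ satisfies \eqref{key}, then $\bchi=\bG(\theta,\bT^d)$ a.e. in $Q_t$, and $h_n\rightharpoonup\bchi:\bT^d$ in $L^1(Q_t)$.
\end{lemma}

\begin{proof}
Let $\bW\in L^p(Q_t,\Sym_d)$. By Assumption \ref{assG}\,a) the function
\[
m_n(\bW):=(\bG_n-\bG(\bar\theta_n,\bW)):(\bS_n-\bW)
\]
is nonnegative. By \eqref{conv1}, Assumption \ref{assG}\,b) and dominated convergence, $\bG(\bar\theta_n,\bW)\to\bG(\theta,\bW)$ strongly in $L^{p'}(Q_t)$. Together with \eqref{conv1} and \eqref{conv3} this gives
\begin{equation}\label{split}
h_n-m_n(\bW)=\bG_n:\bW+\bG(\bar\theta_n,\bW):(\bS_n-\bW)
\rightharpoonup\bchi:\bW+\bG(\theta,\bW):(\bT^d-\bW)
\end{equation}
in $L^1(Q_t)$. Integrating and using \eqref{key}, we get
\begin{equation}\label{mono}
0\le\limsup_{n\to\infty}\int_{Q_t}m_n(\bW)\le\int_{Q_t}(\bchi-\bG(\theta,\bW)):(\bT^d-\bW).
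\end{equation}

For $\bW=\bT^d$ this says that $m_n(\bT^d)\to0$ in $L^1(Q_t)$. Then \eqref{split} shows that $h_n\rightharpoonup\bchi:\bT^d$ in $L^1(Q_t)$.

Next take $\bW=\bT^d-\lambda\bs Z$ in \eqref{mono}, with $\lambda>0$ and $\bs Z\in L^p(Q_t,\Sym_d)$. Divide by $\lambda$ and let $\lambda\to0$. By dominated convergence $\int_{Q_t}(\bchi-\bG(\theta,\bT^d)):\bs Z\ge0$. Since $\bs Z$ is arbitrary, $\bchi=\bG(\theta,\bT^d)$ a.e. in $Q_t$.
\end{proof}

Let $h=\bchi:\bT^d\in L^1(Q)$, and let $t$ satisfy \eqref{key}. A continuous affine map is weakly continuous, so Lemma \ref{minty} gives $\Heat(\mathbf 1_{Q_t}h_n)\rightharpoonup\Heat(\mathbf 1_{Q_t}h)$ in $L^1(Q)$. By Lemma \ref{heat}\,b) these functions coincide on $Q_t$ with $\theta_n$ and $\Heat(h)$, respectively. Comparing with \eqref{conv1}, we find that $\theta=\Heat(h)$ a.e. in $Q_t$.

By Lemma \ref{limsup} the time $t$ can be taken arbitrarily close to $T$. Hence $\bchi=\bG(\theta,\bT^d)$ and $\theta=\Heat(\bchi:\bT^d)$ a.e. in $Q$. This establishes \eqref{goal} and proves Theorem \ref{main}. \qed

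\appendix
\section{The heat equation with integrable data}

We recall two standard results.

(i) Let $w_0\in L^2(\Omega)$, $h\in L^2(Q)$ and $k\in L^2(\Sigma)$. By the theorem of J.-L. Lions \cite[Theorem 10.9]{Brezis} there is a unique $w\in L^2(0,T,H^1(\Omega))\cap C([0,T],L^2(\Omega))$ with $w_t\in L^2(0,T,H^1(\Omega)')$ and $w(0)=w_0$ such that, for almost every $t$,
\begin{equation}\label{var}
\langle w_t,v\rangle+\int_\Omega\nabla w\cdot\nabla v=\int_\Omega hv+\int_{\partial\Omega}kv
\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
Mollification in time gives the usual chain rule $\frac{d}{dt}\int_\Omega\Phi(w)=\langle w_t,\Phi'(w)\rangle$ for every $\Phi$ with a Lipschitz derivative.

(ii) Let $X\subset B\subset Y$ be continuously embedded Banach spaces, the first embedding being compact. Then a bounded subset of $L^1(0,T,X)$ whose time derivatives are bounded in $L^1(0,T,Y)$ is relatively compact in $L^1(0,T,B)$. This is the Aubin--Lions lemma in the form of \cite[Corollary 4]{Simon}.

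\begin{proof}[Proof of Lemma \ref{heat}]
Let $w$ be as in (i), let $1\le q<\frac54$, and put
\[
M(t)=\|w_0\|_{L^1(\Omega)}+\|h\|_{L^1(Q_t)}+\|k\|_{L^1(\Sigma_t)} .
\]
We claim that, with $c$ depending only on $q$, $\Omega$ and $T$,
\begin{equation}\label{L1}
\|w(t)\|_{L^1(\Omega)}\le M(t)\quad\text{for }t\in[0,T],\qquad\qquad
\|w\|_{L^q(0,T,W^{1,q}(\Omega))}\le cM(T).
\end{equation}
After splitting the data into positive and negative parts and scaling, we may assume that they are nonnegative and that $M(T)=1$. The test function $v=\min\{w,0\}$ in \eqref{var} shows that $w\ge0$. Then $v=1$ gives $\|w(t)\|_{L^1(\Omega)}=M(t)$.

Put $\gamma=\frac{3q}{5-q}\in(0,1)$ and $z=(1+w)^{\gamma/2}$, so that $\int_\Omega z^2(t)\le|\Omega|+1$ for all $t$. For $v=\gamma(1+w)^{\gamma-1}$ the right-hand side of \eqref{var} is nonnegative. Hence
\[
\frac{4(1-\gamma)}{\gamma}\int_Q|\nabla z|^2
=\gamma(1-\gamma)\int_Q(1+w)^{\gamma-2}|\nabla w|^2
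\le\int_\Omega z^2(T)\le|\Omega|+1 .
\]
By the H\"older and Sobolev inequalities,
\[
\int_Qz^{10/3}\le\int_0^T\|z\|_{L^2(\Omega)}^{4/3}\|z\|_{L^6(\Omega)}^2\dt\le c .
\]
Now write
\[
1+w+|\nabla w|=z^{\frac2\gamma-1}\Big(z+\frac2\gamma|\nabla z|\Big).
\]
The second factor is bounded in $L^2(Q)$. The first is bounded in $L^\rho(Q)$, where $\frac1\rho=\frac3{10}\big(\frac2\gamma-1\big)=\frac1q-\frac12$. H\"older's inequality completes the proof of \eqref{L1}.

By \eqref{L1} and density, the linear map $(w_0,h,k)\mapsto w$ has a unique continuous extension from $L^1(\Omega)\times L^1(Q)\times L^1(\Sigma)$ into $C([0,T],L^1(\Omega))$. The extension is also continuous into $L^q(0,T,W^{1,q}(\Omega))$ for every $1\le q<\frac54$. It therefore inherits \eqref{L1}, the initial condition, the preservation of sign, and the weak formulation \eqref{weak-heat} with $w,w_0,k$ in place of $\theta,\theta_0,g_\theta$. Let $\Heat(h)$ be its value at $(\theta_0,h,g_\theta)$. Then a) holds, and b) follows from the first estimate in \eqref{L1} applied to a difference of two solutions.

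Finally, let $h$ run through a bounded subset of $L^1(Q)$, and take $q=\frac65$. By \eqref{L1}, $\Heat(h)$ is bounded in $L^1(0,T,W^{1,6/5}(\Omega))$. Since $W^{1,6}(\Omega)\subset C(\overline\Omega)$, equation \eqref{weak-heat} shows that $\Heat(h)_t$ is bounded in $L^1(0,T,W^{1,6}(\Omega)')$. Now c) follows from (ii) with $X=W^{1,6/5}(\Omega)$, $B=L^1(\Omega)$ and $Y=W^{1,6}(\Omega)'$.
\end{proof}

\end{document}
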